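# Power set modulo small: automorphisms at singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb B_\mu=\mathcal P(\mu)/[\mu]^{<\mu}$. We prove that, relative to supercompact cardinals, GCH is consistent with the following: for every singular cardinal $\mu$, every automorphism of $\mathbb B_\mu$ is induced by a permutation of $\mu$. We also prove that PFA implies this for $\mu=\beth_\omega$, and for every singular strong limit $\mu$ of countable cofinality which is not a limit of inaccessibles. Large cardinals are needed even for a single singular strong limit $\mu$. The main point is that adding Cohen subsets to a cardinal between $\mathrm{cf}(\mu)$ and $\mu$ makes every automorphism of $\mathbb B_\mu$ locally trivial.

## §0 Introduction

For a singular strong limit cardinal $\mu$, the completion of $\mathbb B_\mu=\mathcal P(\mu)/[\mu]^{<\mu}$ is known in ZFC. It is $\mathrm{Levy}(\aleph_1,2^\mu)$ if $\mathrm{cf}(\mu)=\aleph_0$ (Balcar, Simon [BaSi88]; see also Kojman, Shelah [KjSh01]). It is $\mathrm{Levy}(\aleph_0,2^\mu)$ otherwise (Shelah [Sh07]). So the completion forgets the points of $\mu$, and it has $2^{2^\mu}$ automorphisms. Here we ask how much the algebra itself remembers.

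An automorphism $\pi$ of $\mathbb B_\mu$ is *trivial* if for some $b:\mu\to\mu$ we have $\pi[X]=[b^{-1}X]$ for all $X\subseteq\mu$. Such a $b$ is a bijection between two sets whose complements have size $<\mu$ ([LM16, §2]). So for uncountable $\mu$ it can be taken to be a permutation. Let $\mathrm{Triv}(\mu)$ say that all automorphisms of $\mathbb B_\mu$ are trivial. Dually, all autohomeomorphisms of the space $U(\mu)$ of uniform ultrafilters come from maps of $\mu$. The questions are:

$\otimes$

- (a) Can $\mathrm{Triv}(\mu)$ hold for a singular strong limit $\mu$? Can it hold under GCH?
- (b) Can it hold for all singular cardinals at once?
- (c) Do forcing axioms decide it?

The earlier work concerns regular cardinals.

$\boxtimes$

- (i) CH refutes $\mathrm{Triv}(\aleph_0)$ (Rudin [Ru56]), but $\mathrm{Triv}(\aleph_0)$ is consistent (Shelah [Sh82]). It follows from PFA (Shelah, Steprāns [ShSt88]) and from OCA + MA (Veličković [Ve93]).
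- (ii) MA implies $\mathrm{Triv}(\mu)$ for regular uncountable $\mu<2^{\aleph_0}$ (Larson, McKenney [LM16] for $\aleph_1$; Kellner, Latif, Shelah [KLS]).
- (iii) For inaccessible $\mu$, $\mathrm{Triv}(\mu)$ fails if $2^\mu=\mu^+$ (Kellner, Shelah [KeSh]), while consistently all automorphisms are densely trivial [KLS].
- (iv) Below the first inaccessible, every automorphism of $\mathcal P(\lambda)/\mathrm{fin}$ is trivial off a set of size $2^{\aleph_0}$ (Shelah, Steprāns [ShSt16]). For the situation at an inaccessible see Poór, Zhang [PZ].

We know of no earlier model of $\mathrm{Triv}(\mu)$ for a singular strong limit $\mu$. By (i) and (iii) one might expect GCH to refute it. We answer $\otimes$(a) and (b) positively.

**0.1 Theorem.** *If there is an inaccessible limit of supercompact cardinals, then there is a model of ZFC + GCH in which $\mathrm{Triv}(\mu)$ holds for every singular cardinal $\mu$.*

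In this model $\mathrm{Triv}(\aleph_\omega)$ holds although $\mathrm{Triv}(\aleph_0)$ fails. For $\aleph_\omega$ alone, or $\aleph_{\omega_1}$ alone, one supercompact is enough (4.2). Concerning $\otimes$(c), the theorem of [ShSt88] extends to singular cardinals of countable cofinality.

**0.2 Theorem.** *Assume PFA. If $\mu>\mathrm{cf}(\mu)=\aleph_0$ is a strong limit and is not a limit of inaccessibles, then $\mathrm{Triv}(\mu)$. In particular $\mathrm{Triv}(\beth_\omega)$.*

Unlike $\mathrm{Triv}(\aleph_0)$, these statements need large cardinals. They fail in $L$, and they imply that there is an inner model with a measurable cardinal (4.3). So $\mathrm{Triv}(\aleph_\omega)$ is independent of ZFC + GCH, relative to a supercompact.

Both theorems are proved in two steps. First, every automorphism is shown to be trivial on each partition of $\mu$ into fewer than $\mu$ pieces. This is done by Cohen subsets in §2, which is the main new argument, and by PFA in §5. Second, in §3, a compactness principle bounds all the errors by a single cardinal below $\mu$, and the local trivializations are glued together.

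Several ingredients are borrowed. The compactness principle, and the use of Levy collapses to get it everywhere, come from Lambie-Hanson's work on narrow systems [LH]. The gluing in 3.3 follows the pattern of [ShSt16] and [LM16]. The common tail $w$ in 2.4 is a version of the stabilizers used for continuous liftings on $\omega$ (see [Fa00]).

In a forcing notion, stronger conditions are larger. "$\theta$-closed" means that increasing sequences of length $<\theta$ have upper bounds.

## §1 Local triviality

**1.1 Hypothesis** (for §§1–3 and §5).

- (a) $\mu$ is a singular strong limit cardinal and $\kappa=\mathrm{cf}(\mu)$.
- (b) $\langle\lambda_i:i<\kappa\rangle$ is an increasing continuous sequence of infinite cardinals with limit $\mu$.
- (c) $\pi$ is an automorphism of $\mathbb B_\mu$, and $F:\mathcal P(\mu)\to\mathcal P(\mu)$ is a *lifting*, that is, $\pi[X]=[F(X)]$.

A set is *small* if its size is $<\mu$, and *large* otherwise. The symbols $=^*$ and $\subseteq^*$ are taken modulo small sets.

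**1.2 Observation.** *Let $g,g'$ be functions on an infinite set $D$ which differ at every point. Then $|g^{-1}A\,\triangle\, g'^{-1}A|=|D|$ for some set $A$.*

*Proof.* Well-order the values. Let $D_v$ be the set of $y$ for which $v$ is the later of $g(y),g'(y)$. Decide by recursion whether $v\in A$, so that $A$ separates $g(y)$ from $g'(y)$ for at least as many $y\in D_v$ as it fails to. Now sum over $v$. $\square$

**1.3 Definition.** 1) For $f:\mu\to R$, we call $g:\mu\to R$ an *image* of $f$ if $F(f^{-1}A)=^*g^{-1}A$ for every $A\subseteq R$.

2) $\pi$ is *$\rho$-locally trivial* if every $f:\mu\to R$ with $|R|\le\rho$ has an image.

By 1.2, two images of $f$ agree off a small set. If $g$ is an image of $f$, then $e\circ g$ is an image of $e\circ f$. We may pair $f(\alpha)$ with $\min\{i:\alpha<\lambda_i\}$. Hence for $\kappa\le\rho<\mu$ it suffices in (2) to treat $f$ as in the next claim, with $|R|=\rho$.

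**1.4 Claim/Definition.** *Let $f:\mu\to R$ have small fibres, where $\kappa\le|R|<\mu$. There are a set $T$, a function $\ell:T\to\kappa$ (the* level*), sets $Q_t\subseteq\mu$ for $t\in T$, and a map $H:\mathcal P(R)\to\mathcal P(T)$ as follows.*

*Call $S\subseteq T$* bounded *if $\ell$ is bounded on it. Write $S\approx S'$ if $S\triangle S'$ is bounded, and let $Q[S]=\bigcup_{t\in S}Q_t$. Then:*

- *(a) $|T|\le 2^{2^{|R|}}$, the $Q_t$ are pairwise disjoint, $Q[T]=^*\mu$, and $\lambda_{\ell(t)}<|Q_t|\le\lambda_{\ell(t)+1}$.*
- *(b) $F(f^{-1}A)=^*Q[H(A)]$ for all $A\subseteq R$.*
- *(c) $Q[S]$ is small iff $S$ is bounded. So $H$ preserves the Boolean operations up to $\approx$, and it sends finite sets to bounded sets.*
- *(d) For each $S\subseteq T$ there is $m_S:R\to\kappa$ such that $H(A)\cap S$ is bounded iff $m_S$ is bounded on $A$.*

*Proof.* Call two points equivalent if they belong to the same sets $F(f^{-1}A)$. Discard the classes of size $\le\lambda_0$. If a class has size $\sup_{i<\delta}\lambda_i$ for a limit $\delta\le\kappa$, cut it into pieces of sizes $\lambda_{i+1}$, $i<\delta$. The resulting sets are the $Q_t$. Let $H(A)=\{t:Q_t\subseteq F(f^{-1}A)\}$. Clauses (a)–(c) follow, as $|T|<\mu$.

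For (d), take $X$ with $F(X)=^*Q[S]$ and let $m_S(a)=\min\{i:|X\cap f^{-1}\{a\}|\le\lambda_i\}$. Both sides of (d) say that $X\cap f^{-1}A$ is small. $\square$

For the rest of this section fix $f,T,H$ as in 1.4.

**1.5 Definition.** 1) A function $e:S\to R$ is a *solution on* $S\subseteq T$ if $e^{-1}A\approx H(A)\cap S$ for every $A\subseteq R$.

2) $P\subseteq T$ is *thin* if $|P|=\kappa$ and all its bounded subsets have size $<\kappa$.

**1.6 Observation.** *1) $e$ is a solution on $S$ iff it restricts to a solution on every thin subset of $S$.*

*2) Two solutions on $S$ agree off a bounded set.*

*3) If there is a solution on $T$, then $f$ has an image.*

*Proof.* Every unbounded set has a thin subset. This gives (1), and together with 1.2 it gives (2). For (3), let $g$ take the value $e(t)$ on $Q_t$. $\square$

**1.7 Claim.** *Suppose there are ultrafilters $\mathcal U_t$ on $R$, for $t\in T$, such that $H(A)\approx\{t:A\in\mathcal U_t\}$ for every $A\subseteq R$. Then there is a solution on $T$.*

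*Proof.* It is enough to show that $\mathcal U_t$ is principal off a bounded set. Otherwise there is a thin $P$ on which all $\mathcal U_t$ are non-principal.

For each $P'\in[P]^\kappa$ the function $m_{P'}$ is unbounded. Choose $B_{P'}\in[R]^\kappa$ on which it is one-to-one. Then

$(*)$ a set $A\subseteq B_{P'}$ has size $\kappa$ iff $A\in\mathcal U_t$ for $\kappa$ many $t\in P'$.

Let $B=B_P$. Since $B\in\mathcal U_t$ for $\kappa$ many $t\in P$, one of the following cases holds.

*Case 1: there is $P'\in[P]^\kappa$ such that each $\mathcal U_t$, $t\in P'$, contains $B$ but no subset of $B$ of size $<\kappa$.*

By $(*)$ one of these ultrafilters contains $B_{P'}$, so $|B\cap B_{P'}|=\kappa$. Take $\kappa^+$ subsets of $B\cap B_{P'}$ of size $\kappa$, with pairwise intersections of size $<\kappa$. By $(*)$ each lies in some $\mathcal U_t$ with $t\in P'$. So two lie in the same one, a contradiction.

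*Case 2: for $\kappa$ many $t\in P$, $\mathcal U_t$ contains a subset of $B$ of size $<\kappa$.*

Using $(*)$, choose recursively distinct $t_j\in P$ and pairwise disjoint $D_j\in\mathcal U_{t_j}\cap[B]^{<\kappa}$, for $j<\kappa$. Let $P'=\{t_j:j<\kappa\}$. By $(*)$, $B_{P'}$ meets $\kappa$ many $D_j$. So some $A\in[B_{P'}]^\kappa$ has at most one point in each $D_j$. By $(*)$, $A\in\mathcal U_{t_j}$ for some $j$. Then $\mathcal U_{t_j}$ is principal, a contradiction. $\square$

## §2 Cohen subsets make automorphisms locally trivial

**2.1 Definition.** A regular uncountable cardinal $\theta=\theta^{<\theta}$ is *generic* if for every $D\subseteq\theta$ there are

- an inner model $M$ of ZFC with $D\in M$,
- a forcing $\mathbb R\in M$ which is $\theta$-closed in $M$,
- a filter $G\in V$, generic over $M$ for $\mathrm{Add}(\theta,1)\times\mathbb R$,

such that $\mathcal P(\theta)\subseteq M[G]$.

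**2.2 Observation.** *Suppose we force with $\mathrm{Levy}(\theta,<\chi)$ for an inaccessible $\chi>\theta$, or with $\mathrm{Add}(\theta,\theta^+)$ where $\theta^{<\theta}=\theta$. Then $\theta$ is generic, and it stays generic after any further $\theta^+$-closed forcing.*

*Proof.* By the chain condition, $D$ is added by a proper initial part of the product. Let $M$ be the extension by this part. The remainder is $\theta$-closed, and it is equivalent to its product with $\mathrm{Add}(\theta,1)$. $\square$

Fix $f,T,H$ as in 1.4, and let $\mathbb A=\mathcal P(R)$. Boolean operations on sequences are taken coordinatewise. For sequences $y,y'$ of subsets of $T$, we write $y\approx y'$ if $\bigcup_\zeta\, y(\zeta)\triangle y'(\zeta)$ is bounded. Thus a single bound has to serve all coordinates.

The next claim, proved in ZFC, says that $\pi$ carries many copies of $H$ side by side.

**2.3 Claim.** *If $|\mathbb A|\le\theta<\mu$, then there is $\Phi:{}^\theta\mathbb A\to{}^\theta\mathcal P(T)$ such that:*

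- *(a) $\Phi(Z)(\zeta)\approx H(Z(\zeta))$ for each $\zeta<\theta$.*
- *(b) $\Phi(Z\cap Z')\approx\Phi(Z)\cap\Phi(Z')$ and $\Phi(Z\cup Z')\approx\Phi(Z)\cup\Phi(Z')$.*
- *(c) If $\beta<\theta$ and $Z\restriction\beta=Z'\restriction\beta$, then $\Phi(Z)\restriction\beta\approx\Phi(Z')\restriction\beta$.*

*Proof.* Fix $i_0$ with $\lambda_{i_0}\ge2^{2^\theta}$. We first find sets $X_\zeta,Y_\zeta,U_\zeta$, for $\zeta<\theta$, such that:

$(*)_1$

- (α) $|Y_\zeta\cap Q_t|=|Q_t|$ whenever $\ell(t)\ge i_0$.
- (β) $F(X_\zeta)=^*Y_\zeta$ and $\bigcup_{\zeta<\beta}Y_\zeta\subseteq^*F(U_\beta)$.
- (γ) $X_\zeta\subseteq U_\beta$ if $\zeta<\beta$, and $X_\zeta\cap U_\beta=\emptyset$ if $\zeta\ge\beta$.

[Why? Choose pairwise disjoint $Y_\zeta$ satisfying (α), for all $\zeta<(2^\theta)^+$. Choose $X_\zeta,U_\zeta$ with $F(X_\zeta)=^*Y_\zeta$ and $F(U_\zeta)=^*\bigcup_{\xi<\zeta}Y_\xi$. For $\zeta<\zeta'$ the set $(X_\zeta\setminus U_{\zeta'})\cup(X_{\zeta'}\cap U_\zeta)$ is small. Colour the pair by the least $i$ such that this set has size $\le\lambda_i$.

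By the Erdős–Rado theorem there is a homogeneous set $I$ of order type $\theta$. For $\zeta\in I$, replace $X_\zeta$ by
$$X_\zeta\cap\bigcap_{\zeta<\beta\in I}U_\beta\ \setminus\bigcup_{\zeta\ge\beta\in I}U_\beta .$$
By homogeneity, and since $X_\zeta\cap U_\zeta$ is small, this removes only a small set. Now re-index $I$ by $\theta$.]

By (γ) the $X_\zeta$ are pairwise disjoint. So the map
$$\iota(Z)=\bigcup_{\zeta<\theta}\big(X_\zeta\cap f^{-1}Z(\zeta)\big)$$
preserves $\cap$ and $\cup$. There are at most $2^\theta$ sets $F(\iota(Z))$. Hence, for $\zeta<\theta$ and $\ell(t)\ge i_0$, we can choose $Q_{\zeta,t}\subseteq Y_\zeta\cap Q_t$ of size $>\lambda_{\ell(t)}$ which none of them splits. Let
$$\Phi(Z)(\zeta)=\{t:\ell(t)\ge i_0\text{ and }Q_{\zeta,t}\subseteq F(\iota(Z))\}.$$
By the sizes of the $Q_{\zeta,t}$:

$(*)_2$ if $N$ is small, then $\{t:Q_{\zeta,t}\subseteq N\text{ for some }\zeta\}$ is bounded.

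So (b) holds, because $F\circ\iota$ preserves $\cap$ and $\cup$ modulo small sets.

For (a), note that $\iota(Z)\cap X_\zeta=f^{-1}Z(\zeta)\cap X_\zeta$. Hence $F(\iota(Z))\cap Y_\zeta=^*Q[H(Z(\zeta))]\cap Y_\zeta$, and $(*)_2$ applies.

For (c), clause (γ) gives $\iota(Z)\cap U_\beta=\iota(Z')\cap U_\beta$. By (β), $F(\iota(Z))$ and $F(\iota(Z'))$ agree on $\bigcup_{\zeta<\beta}Y_\zeta$ off a small set. Again $(*)_2$ applies. $\square$

**2.4 Main Claim.** *Suppose $\theta<\mu$ is generic and $|\mathbb A|,|T|<\theta$. Then there are ultrafilters as in 1.7.*

*Proof.* Assume not. We may take $R$ and $T$ to be ordinals. Let $\Phi$ be as in 2.3. For $z\in{}^\beta\mathbb A$ with $\beta<\theta$, extend $z$ by empty sets to $z'\in{}^\theta\mathbb A$, and put $\Psi(z)=\Phi(z')\restriction\beta$. Then

$(*)_1$ $\Psi(z)(\zeta)\approx H(z(\zeta))$, and $\Psi$ preserves $\cap$ and $\cup$ up to $\approx$ on sequences of equal length.

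The function $\Psi$ is coded by a subset $D$ of $\theta$. Let $M,\mathbb R,G$ be as in 2.1 for $D$. By closure, $M$ contains every set of hereditary size $<\theta$. So $\Psi,H,\ell\in M$.

View $\mathrm{Add}(\theta,1)$ as $({}^{<\theta}\mathbb A,\subseteq)$, and let $Z\in{}^\theta\mathbb A$ be its generic sequence. Then $\Phi(Z)\in M[G]$. Let $\dot y$ be a name for it, forced to lie in ${}^\theta\mathcal P(T)$. By 2.3(c), some condition $(z^*,r^*)$ forces

$(*)_2$ $\dot y\restriction\beta\approx\Psi(\dot Z\restriction\beta)$ for every $\beta<\theta$.

From now on work in $M$. By induction on $i\le\kappa$ we choose $\beta_i<\theta$ and conditions $p^k_i=(z^k_i,r^k_i)$, for $k=1,2,3,4$, such that:

$\circledast$

- (a) $p^k_0=(z^*,r^*)$, and $p^k_i$ increases with $i$.
- (b) Each $z^k_i$ has length $\beta_i$, and $z^3_i=z^1_i\cap z^2_i$, $\ z^4_i=z^1_i\cup z^2_i$.
- (c) For $i<\kappa$, we have $\beta_i<\beta_{i+1}$, and $p^k_{i+1}$ forces a value $y^k_i$ to $\dot y(\beta_i)$.
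- (d) For $i<\kappa$, one of the equations $y^3_i=y^1_i\cap y^2_i$ and $y^4_i=y^1_i\cup y^2_i$ fails at a point of level $\ge i$.

At limits, take unions in the first coordinate and upper bounds in the second. This is possible as $\kappa<\theta$.

Suppose stage $i<\kappa$ is done. There are one sequence $w\in{}^{<\theta}\mathbb A$ and, for all $k$ and all $a\in\mathbb A$, a condition $r^{k,a}\ge r^k_i$ and a set $H_k(a)\subseteq T$ such that

$(*)_3$ $\quad p^{k,a}:=(z^k_i{}^\frown\langle a\rangle{}^\frown w,\ r^{k,a})\ \Vdash\ \dot y(\beta_i)=H_k(a)$.

[Why? The forcing adds no subsets of $T$. Go through the fewer than $\theta$ pairs $(k,a)$, lengthening $w$ each time. A decision already made survives when $w$ is lengthened.]

By $(*)_1$ and $(*)_2$ we have $H_k(a)\approx H(a)$. Next,

$(*)_4$ for some $a,b\in\mathbb A$, one of the following equations fails at a point of level $\ge i$:
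$$H_3(a\cap b)=H_1(a)\cap H_2(b),\qquad H_4(a\cup b)=H_1(a)\cup H_2(b).$$

[Why? Suppose not. Let $T'$ be the set of $t$ of level $\ge i$ which lie in $H_k(R)\setminus H_k(\emptyset)$ for $k=1,2$. Then $T'\approx T$. On $T'$, putting $b=R$ gives $H_3=H_1$, putting $a=R$ gives $H_3=H_2$, and putting $b=\emptyset$ gives $H_4=H_1$. So $a\mapsto H_1(a)\cap T'$ preserves $\cap,\cup,0,1$. Hence $\mathcal U_t=\{a:t\in H_1(a)\}$ is an ultrafilter for each $t\in T'$. Choosing $\mathcal U_t$ arbitrarily off $T'$, we get ultrafilters as in 1.7, contrary to our assumption.]

Take $a,b$ as in $(*)_4$. Let $p^1_{i+1},\dots,p^4_{i+1}$ be $p^{1,a}$, $p^{2,b}$, $p^{3,a\cap b}$, $p^{4,a\cup b}$. Clause (b) persists because $w\cap w=w\cup w=w$. Clauses (c) and (d) hold by $(*)_3$ and $(*)_4$.

Having carried the induction, let $y^k=\langle y^k_i:i<\kappa\rangle$. The condition $p^k_\kappa$ forces $(*)_2$ for $\beta=\beta_\kappa$. So for each $k$,
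$$y^k\approx\langle\Psi(z^k_\kappa)(\beta_i):i<\kappa\rangle .$$
By $\circledast$(b) and $(*)_1$, we get $y^3\approx y^1\cap y^2$ and $y^4\approx y^1\cup y^2$. This contradicts $\circledast$(d). $\square$

**2.5 Conclusion.** *If $\kappa\le\rho$, $\ 2^{2^\rho}<\theta<\mu$ and $\theta$ is generic, then $\pi$ is $\rho$-locally trivial.*

*Proof.* By 1.4, 2.4, 1.7 and 1.6(3). $\square$

## §3 From local triviality to triviality

**3.1 Definition.** Let $\kappa<\nu$ be regular.

1) A function $c$ from the pairs $s\subseteq t$ of members of $[I]^{<\nu}$ into $\kappa$ is *subadditive* if, whenever $s\subseteq t\subseteq u$,
$$c(s,u)\le\max\{c(s,t),c(t,u)\},\qquad c(s,t)\le\max\{c(s,u),c(t,u)\}.$$

2) $\mathrm{Sub}(\kappa,\nu)$ says: for every set $I$, every such $c$ is bounded on the pairs from some $\subseteq$-cofinal $\Gamma\subseteq[I]^{<\nu}$.

**3.2 Claim.** *Assume $\kappa<\nu<\mu$ and $\mathrm{Sub}(\kappa,\nu)$, and let $\pi$ be $2^\nu$-locally trivial. Then for some $\lambda\in[\kappa,\mu)$ the lifting $F$ can be chosen to preserve complements, and unions of $\le\kappa$ sets, modulo sets of size $\le\lambda$.*

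*Proof.* For $s\in[\mathcal P(\mu)]^{<\nu}$, let $f_s(\alpha)=\{X\in s:\alpha\in X\}$. Let $g_s:\mu\to\mathrm{Rang}(f_s)$ be an image of $f_s$.

For $s\subseteq t$, both $g_s$ and $y\mapsto g_t(y)\cap s$ are images of $f_s$. Let $c(s,t)$ be the least $i$ such that they differ at $\le\lambda_i$ points. Then $c$ is subadditive. So there are a cofinal $\Gamma$ and $\lambda=\lambda_i\ge\kappa$ such that $c\le i$ on $\Gamma$.

For each $X$, choose $s\in\Gamma$ with $X\in s$, and redefine $F(X)=\{y:X\in g_s(y)\}$. This is a lifting, since $g_s$ is an image of $f_s$. As $\Gamma$ is directed, another choice of $s$ changes $F(X)$ by at most $\lambda$ points.

Any $\le\kappa$ sets lie in a single $s\in\Gamma$, together with their union and their complements. Each $g_s(y)$ equals some $f_s(\alpha)$, so it respects these operations exactly. $\square$

**3.3 Claim.** *Suppose $F$ and $\lambda$ are as in the conclusion of 3.2, and $\mu$ is not a limit of inaccessibles. Then $\pi$ is trivial.*

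*Proof.* Call a set *negligible* if its size is $\le\lambda$. The symbol $\equiv$ and the words "almost all" refer to this ideal.

$(*)_1$ If the sets $W_\zeta$ are pairwise disjoint and $N$ is any set, then at most $2^{|N|}$ of the sets $F(W_\zeta)\cap N$ are non-negligible.

[Why? Their pairwise intersections are negligible, so the non-negligible ones are distinct.]

$(*)_2$ For some $\sigma<\mu$, the set $F(W)$ is non-negligible whenever $|W|\ge\sigma$.

[Why? Otherwise choose $W_i$ of size $\ge\lambda_i$ with $F(W_i)$ negligible, for $i<\kappa$. Their union is large, but its $F$-image is negligible. This is impossible, as $\pi$ is one-to-one.]

Increasing $\sigma$, we may assume that $\sigma^{\lambda^+}=\sigma>2^{\lambda^+}$ and that there is no inaccessible in $(\sigma,\mu]$.

A *chart* for $W\subseteq\mu$ is a partial function $b$ from $\mu$ to $W$ such that $F(X)\equiv b^{-1}X$ for all $X\subseteq W$.

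$(*)_3$ There is $E=^*\mu$ such that every $W\in\mathcal W:=[E]^{\le\sigma}$ has a chart $b_W$.

[Why? Take a maximal disjoint family of sets of size $\le\sigma$ which have no chart. If it has fewer than $\mu$ members, let $E$ be the complement of its union. So assume it has $\mu$ members. Let $f:\mu\to\sigma$ be one-to-one on each member, and put $Y_a=F(f^{-1}\{a\})$.

First, $Y=\mu\setminus\bigcup_{a<\sigma}Y_a$ is small. Otherwise take a large $X$ with $F(X)=^*Y$. For each $i$ with $\lambda_i\ge\sigma$, some fibre of $f$ meets $X$ in more than $\lambda_i$ points. So $X\cap f^{-1}A$ is large for some $A\in[\sigma]^{\le\kappa}$. Then $Y\cap F(f^{-1}A)$ is large. But $F(f^{-1}A)\equiv\bigcup_{a\in A}Y_a$, which is disjoint from $Y$.

For $A\subseteq\sigma$, the set $Y_a\setminus F(f^{-1}A)$ is negligible if $a\in A$, and $Y_a\cap F(f^{-1}A)$ is negligible if $a\notin A$. Let $N$ be the union of $Y$ and all these negligible sets. It is small. For $y\notin N$ choose $g(y)$ with $y\in Y_{g(y)}$. Then $y\in F(f^{-1}A)$ iff $g(y)\in A$, for every $A\subseteq\sigma$.

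As $2^{|N|}<\mu$, by $(*)_1$ some member $W$ of the family has $F(W)\cap N$ negligible. Let $b=(f\restriction W)^{-1}\circ g$, wherever this is defined on $F(W)\setminus N$. For $X\subseteq W$,
$$b^{-1}X\equiv F(W)\cap F(f^{-1}f[X])\equiv F(X).$$
So $W$ has a chart, a contradiction.]

$(*)_4$ If $W\subseteq W'$ are in $\mathcal W$, then $b_W(y)=b_{W'}(y)$ for almost all $y\in F(W)$.

[Why? Both are defined almost everywhere on $F(W)$. There, both preimages of any $X\subseteq W'$ are $\equiv F(X\cap W)$. Apply 1.2.]

Let $f$ be a function on $E$ and $g$ a function on $\mu$. Say that $g$ *follows $f$ on* $W\in\mathcal W$ if $g(y)=f(b_W(y))$ for almost all $y\in F(W)$. By $(*)_4$, this passes to subsets of $W$ and to unions of two sets.

Call a cardinal $\tau$ *good* if every $f:E\to\tau$ is followed, on all members of $\mathcal W$, by a single $g:\mu\to\tau$. Cardinals below a good cardinal are good. Also $2$ is good, since the characteristic function of $F(X)$ follows that of $X$.

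$(*)_5$ Let $Z\subseteq E$, where $|Z|\le\sigma$ or $|Z|$ is good. Then each $f$ on $E$ is followed by a single $g^Z$ on all $W\in\mathcal W$ with $W\subseteq Z$.

[Why? In the first case extend $f\circ b_Z$. In the second, use $f\circ b$, where $b$ follows a retraction of $E$ onto $Z$.]

$(*)_6$ Let $\delta\ge2$ be a cardinal such that $\delta^{\lambda^+}$ is at most $\sigma$ or is good. Then any product of $\delta$ good cardinals is good.

[Why? Let $f=\langle f_\xi:\xi<\delta\rangle$ map $E$ into the product. Let $g_\xi$ follow $f_\xi$ on all of $\mathcal W$, and put $g=\langle g_\xi:\xi<\delta\rangle$. Take a maximal disjoint family $\mathcal Z\subseteq\mathcal W$ of sets on which $g$ does not follow $f$. For $W\in\mathcal Z$, the failure is witnessed by $\lambda^+$ points, hence by a set $u_W$ of at most $\lambda^+$ coordinates.

Suppose $|\mathcal Z|>\delta^{\lambda^+}$. Then $(2^{\lambda^+})^+$ members of $\mathcal Z$ have the same $u_W=u$. Their union $W^*$ belongs to $\mathcal W$. Let $N$ be the set of $y\in F(W^*)$ at which $g_\xi(y)=f_\xi(b_{W^*}(y))$ fails for some $\xi\in u$. Then $|N|\le\lambda^+$. By $(*)_4$, $F(W)\cap N$ is non-negligible for each of these members $W$. This contradicts $(*)_1$.

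So $Z=\bigcup\mathcal Z$ has size $\le\delta^{\lambda^+}+\sigma$, and $(*)_5$ applies to it. Let $g'$ be $g^Z$ on $F(Z)$ and $g$ elsewhere. Then $g'$ follows $f$ on the members of $\mathcal W$ contained in $Z$. By maximality it does so on those disjoint from $Z$. Hence it does so on all of $\mathcal W$.]

$(*)_7$ $\mu$ is good.

[Why? By $(*)_6$ with $\delta=\sigma$, the cardinal $2^\sigma$ is good. Let $\tau\ge\sigma$ be good. By $(*)_6$ with $\delta=\lambda^+$, so is $\tau^{\lambda^+}$. By $(*)_6$ again, every product of at most $\tau$ good cardinals is good. So the least cardinal which is not good is a regular strong limit above $\sigma$. There is no such cardinal $\le\mu$.]

Let $b:\mu\to E$ follow the identity on all of $\mathcal W$. We show that $F(X)\subseteq^*b^{-1}X$ for every $X$. Applied also to the complement of $X$, this finishes the proof.

Suppose $Y=F(X)\setminus b^{-1}X$ is large. Choose a large $X'\subseteq X\cap E$ with $F(X')=^*Y$, and split it into $\mu$ sets of size $\sigma$. Apply $(*)_1$ to the small set $F(X')\setminus Y$. For one of the pieces $W$, almost all of $F(W)$ lies in $Y$. But $F(W)$ is non-negligible by $(*)_2$, and $b$ maps almost all of it into $W\subseteq X$. This contradicts the definition of $Y$. $\square$

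**3.4 Conclusion.** *Let $\mu$ be a singular strong limit which is not a limit of inaccessibles. Suppose $\mathrm{cf}(\mu)<\nu$, $\ \beth_3(\nu)<\theta<\mu$, $\ \mathrm{Sub}(\mathrm{cf}(\mu),\nu)$ holds, and $\theta$ is generic. Then $\mathrm{Triv}(\mu)$.*

*Proof.* By 2.5 with $\rho=2^\nu$, followed by 3.2 and 3.3. $\square$

## §4 All singular cardinals at once

The following is a known kind of argument (compare [LH]). We give the proof for completeness.

**4.1 Claim.** *Let $\kappa<\theta<\nu$ be regular, with $\nu$ supercompact. Let $\mathbb C=\mathrm{Levy}(\theta,<\nu)$, and let $\dot{\mathbb Q}$ name a $\nu$-directed closed forcing. Then $\mathbb C*\dot{\mathbb Q}$ forces $\mathrm{Sub}(\kappa,\nu)$.*

*Proof.* Let $V_1$ be the extension. In $V_1$, let $c$ be subadditive on $\Lambda=[I]^{<\nu}$, where $I$ is an ordinal. Take $j:V\to N$ witnessing $\gamma$-supercompactness of $\nu$, for some $\gamma$ above $I$ and $|\mathbb C*\dot{\mathbb Q}|$.

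By the absorption theorem for the Levy collapse ([Cu10, §14]), $j(\mathbb C)$ is equivalent to $\mathbb C*\dot{\mathbb Q}$ followed by a $\theta$-closed forcing. So, after a $\theta$-closed forcing over $V_1$, we can lift $j$ to $V^{\mathbb C}$. The pointwise image of the $\mathbb Q$-generic is a directed subset of $j(\mathbb Q)$ of size $<j(\nu)$, and it lies in the target model. So it has an upper bound. Forcing with $j(\mathbb Q)$ above this bound lifts $j$ to $V_1$. The composition $\mathbb S$ of these two steps is $\theta$-closed in $V_1$.

In $V_1^{\mathbb S}$ put $n(s)=j(c)(j(s),j''I)<\kappa$, for $s\in\Lambda$. By elementarity, for $s\subseteq t$,
$$n(s)\le\max\{c(s,t),n(t)\},\qquad c(s,t)\le\max\{n(s),n(t)\}.$$

Force with $\mathbb S\times\mathbb S$, getting two such functions $n,n'$. No new $\kappa$-sequences are added, so $\Lambda$ is still $\kappa^+$-directed. Hence for some $i<\kappa$ the set $\{t:n(t),n'(t)\le i\}$ is cofinal.

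Suppose $n(s)\le i$, and pick $t\supseteq s$ in this set. Then $c(s,t)\le i$, and so $n'(s)\le i$. By symmetry,
$$\Gamma:=\{s:n(s)\le i\}=\{s:n'(s)\le i\}.$$
Thus $\Gamma$ belongs to two mutually generic extensions of $V_1$, hence to $V_1$. It is cofinal, and $c\le i$ on it. $\square$

*Proof of Theorem 0.1.* Let $\Omega$ be the least inaccessible limit of supercompacts. Define an iteration $\langle\mathbb P_\alpha:\alpha\le\Omega\rangle$, with inverse limits below $\Omega$ and a direct limit at $\Omega$. At stage $\alpha$ force with $\mathrm{Levy}(\theta_\alpha,<\chi_\alpha)$ as computed in $V^{\mathbb P_\alpha}$, where:

- $\chi_\alpha$ is the least supercompact above $|\mathbb P_\alpha|$;
- $\theta_0=\aleph_1$ and $\theta_{\alpha+1}=\chi_\alpha$;
- for limit $\alpha$, $\theta_\alpha$ is the successor in $V^{\mathbb P_\alpha}$ of $\mu_\alpha=\sup_{\beta<\alpha}\chi_\beta$.

Each $\mu_\alpha$ is singular, by the minimality of $\Omega$. The forcing $\mathbb P_{\alpha+1}$ is $\chi_\alpha$-c.c., and the rest of the iteration is $\chi_\alpha$-directed closed ([Cu10, §7]). So in the final extension $V[G]$:

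- (a) $\Omega$ is inaccessible. The uncountable cardinals below it are the successor cardinals $\theta_\alpha$ and the singular cardinals $\mu_\alpha$.
- (b) $\theta_\alpha^{<\theta_\alpha}=\theta_\alpha$ for every $\alpha$. Hence GCH holds below $\Omega$.
- (c) Every $\theta_\alpha$ is generic, by 2.2.
- (d) $\mathrm{Sub}(\kappa,\chi_\alpha)$ holds for every regular $\kappa<\theta_\alpha$. This is 4.1 applied in $V[G_\alpha]$, where $\chi_\alpha$ is still supercompact.

Let $\mu<\Omega$ be singular in $V[G]$. Choose $\alpha$ with $\mathrm{cf}(\mu)<\theta_\alpha<\mu$. Put $\nu=\chi_\alpha$ and $\theta=\nu^{+4}$, which is $\theta_{\alpha+5}<\mu$. By 3.4, $\mathrm{Triv}(\mu)$ holds. So the sets of rank $<\Omega$ in $V[G]$ form the required model. $\square$

**4.2 Remark.** Assume GCH, and let $\kappa$ be regular and below a supercompact $\nu$. Force with $\mathrm{Levy}(\kappa^+,<\nu)$ and then with $\mathrm{Add}(\kappa^{+6},\kappa^{+7})$. GCH is preserved. By 2.2, 4.1 and 3.4, $\mathrm{Triv}(\mu)$ holds for every singular $\mu$ of cofinality $\kappa$ which is not a limit of inaccessibles. The cases $\kappa=\aleph_0,\aleph_1$ cover $\aleph_\omega$ and $\aleph_{\omega_1}$.

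The next claim is included only to show that large cardinals are needed. It adapts the usual construction by a coherent sequence of permutations, as in [KLS] and [KeSh].

**4.3 Claim.** *If $\mu$ is a singular strong limit, $2^\mu=\mu^+$ and $\square_\mu$ holds, then $\mathrm{Triv}(\mu)$ fails.*

By the covering lemma ([Mi10]), the last two hypotheses hold for every singular strong limit $\mu$ if there is no inner model with a measurable cardinal.

*Proof.* Let $\kappa$ and $\lambda_i$ be as in 1.1. From $\square_\mu$ we get Todorčević's function $\varrho:[\mu^+]^2\to\mu$ ([To07, §7.3]). It satisfies both inequalities of 3.1(1), and $u_{\beta,i}=\{\alpha<\beta:\varrho(\alpha,\beta)\le\lambda_i\}$ has size $\le\lambda_i$. So $\beta=\bigcup_iu_{\beta,i}$, and $\alpha\in u_{\beta,i}$ implies $u_{\alpha,i}=u_{\beta,i}\cap\alpha$.

List $\mathcal P(\mu)$ as $\langle X_\alpha:\alpha<\mu^+\rangle$. Fix pairwise disjoint $J_i\subseteq\mu$ of size $(2^{\lambda_i})^+$. By induction on $\beta$, choose $D_{\beta,i}\in[J_i]^{\lambda_i}$ such that:

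- $D_{\beta,i}$ is disjoint from $D_{\alpha,i}$ for all $\alpha\in u_{\beta,i}$;
- $D_{\beta,i}$ is not split by $X_\alpha$ for any $\alpha\in u_{\beta,i}\cup\{\beta\}$.

Let $\tau_{\beta,i}$ be an involution of $D_{\beta,i}$ without fixed points. For $S\subseteq\mu^+$, let $\varphi^S_\beta$ be the union of all $\tau_{\alpha,i}$ with $i<\kappa$ and $\alpha\in S\cap u_{\beta,i}$, extended by the identity.

Suppose $\gamma\in u_{\beta,i}$. On $J_i$, the maps $\varphi^S_\beta$ and $\varphi^S_\gamma$ differ only by involutions $\tau_{\alpha,i}$ with $\gamma\le\alpha\in u_{\beta,i}$, and these preserve $X_\gamma$. So for each $X$, the class of $\varphi^S_\beta[X]$ is eventually constant in $\beta$. Call its final value $\pi_S[X]$. Each $\pi_S$ is a homomorphism, and $\pi_S\circ\pi_{S'}=\pi_{S\triangle S'}$.

If $\alpha\in S$, then $\pi_S$ moves any set consisting of one point from each orbit of each $\tau_{\alpha,i}$. So the $\pi_S$ are $2^{\mu^+}$ distinct automorphisms, while only $2^\mu$ automorphisms are trivial. $\square$

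## §5 The countable cofinality case under PFA

In this section $\kappa=\aleph_0$ and PFA holds. We use $\mathrm{MA}_{\aleph_1}$, which gives $\mathfrak b>\aleph_1$, and the following two consequences of PFA.

- *OCA* ([To89]): an open graph on a separable metric space has an uncountable clique or is countably chromatic.
- *The P-ideal dichotomy* ([To00]): let $\mathcal I$ be a P-ideal of countable subsets of $\Lambda$, containing the finite sets. Then either some uncountable set has all its countable subsets in $\mathcal I$, or $\Lambda$ is a countable union of sets with no infinite subset in $\mathcal I$.

We also use Farah's lifting theorem ([Fa00]; in this form see [DFV, Theorem 4.7]).

**5.1 Fact** (OCA + $\mathrm{MA}_{\aleph_1}$). *For every homomorphism $h:\mathcal P(\omega)/\mathrm{fin}\to\mathcal P(\omega)/\mathrm{fin}$ there are $D\subseteq\omega$ and $e:D\to\omega$ such that $h[A]\wedge[D]=[e^{-1}A]$ for all $A$, and the ideal $\{A:h[A]\le[D]\}$ is non-meagre.*

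The next proof is Todorčević's argument against squares from [To00].

**5.2 Claim.** $\mathrm{Sub}(\aleph_0,\aleph_2)$ *holds.*

*Proof.* Let $c$ be subadditive on $\Lambda=[I]^{\le\aleph_1}$. Let $\mathcal I$ consist of the countable $x\subseteq\Lambda$ on which $c(\cdot,t)$ is finite-to-one, where $t$ is an upper bound of $x$. By subadditivity the choice of $t$ does not matter.

This is a P-ideal. Indeed, given $x_k\in\mathcal I$ with a common upper bound $t$, the set $\bigcup_k\{s\in x_k:c(s,t)\ge k\}$ is in $\mathcal I$ and almost contains each $x_k$.

Any $\aleph_1$ members of $\Lambda$ have an upper bound $t$, and $c(\cdot,t)$ is constant on infinitely many of them. So the second alternative of the dichotomy holds. One of the countably many pieces, $\Gamma$, is cofinal.

Suppose $c$ is unbounded on countably many pairs from $\Gamma$, and let $t$ bound their members. Then $c(\cdot,t)$ is unbounded on these members, so infinitely many of them form a set in $\mathcal I$. This contradicts the choice of $\Gamma$. $\square$

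**5.3 Claim.** *For $f,T,H$ as in 1.4, there is a solution on $T$.*

*Proof.* We treat larger and larger subsets of $T$.

$(*)_1$ Every thin $P$ has a solution.

[Why? Let $B\subseteq R$ be countably infinite. We first find a partial function $e$ from $P$ to $B$ with $e^{-1}A\approx H(A)\cap P$ for all $A\subseteq B$. If $H(B)\cap P$ is finite, take $e=\emptyset$. Otherwise apply 5.1 to the map $A\mapsto H(A)\cap P$ into $\mathcal P(H(B)\cap P)/\mathrm{fin}$, getting $D$ and $e$. The non-meagre ideal is $\{A\subseteq B:m_{P\setminus D}\text{ is bounded on }A\}$. This ideal would be meagre if it were proper. So $H(B)\cap P\setminus D$ is finite, and $e$ is as required.

Next, only finitely many fibres of $m_P$ are infinite. Otherwise let $B$ meet infinitely many fibres in infinite sets, and take $e$ for this $B$. By 1.4(d), each fibre contains only finitely many values of $e$. So there is $A\subseteq B$ which avoids the range of $e$ and on which $m_P$ is unbounded. This contradicts 1.4(d).

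Hence $B=\{a:m_P(a)\ge n\}$ is countable for some $n$, and $H(R\setminus B)\cap P$ is finite. The function $e$ for this $B$ is defined at all but finitely many points of $P$, and any extension to $P$ is a solution.]

$(*)_2$ Every countable $S\subseteq T$ has a solution.

[Why? We may assume $S$ is unbounded. Fix a solution $e_P$ for each thin $P\subseteq S$. As $\mathfrak b>\aleph_1$, any $\aleph_1$ thin subsets of $S$ are contained, modulo finite sets, in a single one.

Only finitely many fibres of $m_S$ are uncountable. Otherwise there are pairwise disjoint $A_\xi\subseteq R$, $\xi<\omega_1$, with $H(A_\xi)\cap S$ unbounded. Then one thin $P\subseteq S$ meets every $H(A_\xi)$ in an infinite set. So the countable range of $e_P$ meets every $A_\xi$, which is impossible. Hence, after finite changes, all $e_P$ map into one countable set $B$.

Now argue as in [To89, §8]. View the $e_P$ as points of $2^{S\times B}$, and join two of them if their union is not a function. This graph is open. Given $\aleph_1$ sets $P_\xi$, let a thin $P$ almost contain them all. By 1.6(2) the sets $e_{P_\xi}\setminus e_P$ are finite, so two of them are equal. The corresponding two functions are not joined.

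So by OCA the graph is countably chromatic. One colour class is cofinal among the thin subsets of $S$, modulo finite sets. The union of its members is a function. By 1.6(1), any extension of this function to $S$ is a solution.]

$(*)_3$ Every $S\in[T]^{\aleph_1}$ has a solution.

[Why? Write $S$ as an increasing union of countable sets $S_\xi$, $\xi<\omega_1$, with solutions $e_\xi$. If uncountably many $e_\xi$ pairwise agree on all levels $\ge n$, for some $n$, we glue them and use 1.6(1). Assume this fails for every $n$. We use a variant of Kunen's forcing for freezing a gap.

A condition is a pair $p=(a_p,k_p)$ of finite partial functions, $a_p$ from $R$ to $2$ and $k_p$ from $\omega\times\omega_1$ to $\omega$, such that:

$\circledast$ if $\xi<\eta$ and $k_p(n,\xi)=k_p(n,\eta)$, then for some $t\in S_\xi$ of level $\ge n$, the values $a_p(e_\xi(t))$ and $a_p(e_\eta(t))$ are defined and different.

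The order is inclusion. Any pair $(n,\xi)$ can be added to the domain of $k_p$ by using a new value.

We check the c.c.c. Let $p_\gamma=(a_\gamma,k_\gamma)$, $\gamma<\omega_1$, be conditions, and let $v_\gamma$ be the set of second coordinates in $\mathrm{Dom}(k_\gamma)$. After thinning out:

- The $v_\gamma$ form a $\Delta$-system with root $v$, and the $k_\gamma$ have the same restriction to $\omega\times v$.
- The $a_\gamma$ are pairwise compatible, and their domains form a $\Delta$-system with root $d$.
- The ordinals $\xi_\gamma=\min(v_\gamma\setminus v)$ increase with $\gamma$. (If two $v_\gamma$ equal $v$, those two conditions are already compatible.)
- For $\gamma<\delta$, the set $\mathrm{Dom}(a_\delta)\setminus d$ avoids the countable range of $e_{\xi_\gamma}$.
- One $n$ exceeds all first coordinates in all $\mathrm{Dom}(k_\gamma)$. Moreover, at points of $S_{\xi_\gamma}$ of level $\ge n$, each $e_\xi$ with $\xi\in v_\gamma\setminus v$ agrees with $e_{\xi_\gamma}$, and $e_{\xi_\gamma}$ takes no value in $\mathrm{Dom}(a_\gamma)$. This uses 1.6(2) and 1.4(c).

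By our assumption there are $\gamma<\delta$ and $t\in S_{\xi_\gamma}$ of level $\ge n$ with $e_{\xi_\gamma}(t)\ne e_{\xi_\delta}(t)$. The first of these values lies outside $\mathrm{Dom}(a_\gamma\cup a_\delta)$. So some extension $a$ of $a_\gamma\cup a_\delta$ gives the two values different colours. Then $(a,k_\gamma\cup k_\delta)$ is a condition, since $t$ witnesses all new instances of $\circledast$.

By $\mathrm{MA}_{\aleph_1}$ we get $A\subseteq R$ and $k:\omega\times\omega_1\to\omega$ with the following property. If $\xi<\eta$ and $k(n,\xi)=k(n,\eta)$, then $e_\xi^{-1}A$ and $e_\eta^{-1}A$ differ at a point of $S_\xi$ of level $\ge n$. But for some $n$ and uncountably many $\xi$, the set $e_\xi^{-1}A$ agrees with $H(A)\cap S_\xi$ on all levels $\ge n$. Two of these $\xi$ have the same $k(n,\xi)$, a contradiction.]

Finally, fix a solution $e_S$ for each $S\in[T]^{\le\aleph_1}$. For $S\subseteq S'$, let $c(S,S')$ be the least $n$ such that $e_S$ and $e_{S'}$ agree at all points of $S$ of level $\ge n$. This function is subadditive. By 5.2, $c\le n$ on some cofinal family, for some $n$. The solutions in this family pairwise agree on all levels $\ge n$. Gluing them gives a solution on $T$, by 1.6(1). $\square$

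*Proof of Theorem 0.2.* By 5.3 and 1.6(3), every automorphism of $\mathbb B_\mu$ is $\rho$-locally trivial for all $\rho<\mu$. By 5.2, Claim 3.2 applies with $\nu=\aleph_2$. Now use 3.3. $\square$
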